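\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\wD}{\widetilde{\Delta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Multilinear Fourier integral operators]
{A short proof of the global boundedness of multilinear Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rodr\'iguez-L\'opez, Rule and Staubach
on multilinear Fourier integral operators acting on products of $h^1$, $L^p$
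and $\bmo$. All exponents are treated together, by H\"older's inequality and one
weighted $L^2\to L^1$ estimate at a fixed frequency. Neither Carleson measures
nor multilinear interpolation are needed. The argument also sharpens the theorem
in the scale of Besov spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The operators studied here describe the interaction of waves. Suppose, for
instance, that $v_j(t)=e^{it|D|}f_j$ are free waves on $\R^n$ and that
\[
 i\partial_tu+|D|u=v_1\cdots v_N,\qquad u(0)=0 .
\]
Then
\[
 u(t)=-i\int_0^t e^{i(t-s)|D|}\Big(\prod_{j=1}^Ne^{is|D|}f_j\Big)\dd s,
\]
and the integrand oscillates both in the frequency of each $f_j$ and in the sum
of these frequencies. Systems of this kind led S.~Rodr\'iguez-L\'opez, D.~Rule
and W.~Staubach \cite{RRS} to the \emph{multilinear Fourier integral operators}
(FIOs)
\begin{equation}\label{eq:T}
 T^\Phi_\sigma(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{nN}}\int_{\R^{nN}}
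 \sigma(x,\Xi)\,e^{i\Phi(\Xi)}\prod_{j=1}^N\widehat f_j(\xi_j)e^{ix\cdot\xi_j}\dd\Xi,
\end{equation}
where $\Xi=(\xi_1,\dots,\xi_N)$, $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$ and
\begin{equation}\label{eq:Phi}
 \Phi(\Xi)=\varphi_0(\xi_1+\dots+\xi_N)+\varphi_1(\xi_1)+\dots+\varphi_N(\xi_N).
\end{equation}
The functions $\sigma$ and $\varphi_j$ are taken from the following classes.

\begin{defn}
A smooth function $\sigma$ on $\R^n\times\R^{nN}$ is an \emph{amplitude} of order
$m$, written $\sigma\in S^m(n,N)$, if
$|\partial_\Xi^\alpha\partial_x^\beta\sigma(x,\Xi)|\leq
C_{\alpha,\beta}\langle\Xi\rangle^{m-|\alpha|}$ for all $\alpha,\beta$.
Here $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$.
\end{defn}

\begin{defn}
A \emph{phase} is a real-valued function on $\R^n$ that is smooth away from the
origin and positively homogeneous of degree one.
\end{defn}

Let $X^1$ be the local Hardy space $h^1$, let $X^p=L^p$ for $1<p<\infty$, and let
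$X^\infty=\bmo$, the dual of $h^1$. Put
\[
 s(p):=(n-1)\Big|\frac1p-\frac12\Big| .
\]

\begin{thm}\label{thm:main}
Let $n,N\geq2$, and let $p_0,\dots,p_N\in[1,\infty]$ and $m\in\R$ satisfy
\[
 \frac1{p_0}=\sum_{j=1}^N\frac1{p_j},\qquad m\leq-\sum_{j=0}^Ns(p_j).
\]
Let $\sigma\in S^m(n,N)$ and let $\varphi_0,\dots,\varphi_N$ be phases. Then
$T^\Phi_\sigma$, given on Schwartz functions by \eqref{eq:T} and \eqref{eq:Phi},
has a bounded multilinear extension
\[
 T^\Phi_\sigma\colon X^{p_1}\times\dots\times X^{p_N}\to X^{p_0}.
\]
Moreover, each factor $X^{p_j}$ of the domain with $p_j>2$ may be enlarged to the
Besov space $B^0_{p_j,p_j}$, and if $p_0<2$ the target may be reduced to
$B^0_{p_0,p_0}$.
\end{thm}

The first assertion is the main theorem of \cite{RRS}, and the second is a
by-product of our proof. The argument in \cite{RRS} builds on the bilinear paper
\cite{RRS14}. It first establishes a global linear theorem by the methods of
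Seeger, Sogge and Stein \cite{SSS} and of Ruzhansky and Sugimoto \cite{RS}.
Multilinear interpolation then reduces the problem to four families of endpoints.
The amplitude is split into three frequency regimes, and the high frequencies
give rise to fifteen cases, most of which require Carleson measures.
Bergfeldt and the same authors \cite{BRRS} later reached exponents
$p_j>n/(n+1)$ and other dispersive phases, keeping essentially this scheme for
Banach targets. For bilinear multipliers with all phases equal to $|\xi|$, Kato,
Miyachi, Shida and Tomita \cite{KMST} relaxed the condition on $m$ at certain
endpoints when $n\geq3$. We do not pursue these extensions.

The present proof differs from those in \cite{RRS,BRRS} in three ways. First, it
quotes no boundedness theorem for Fourier integral or pseudodifferential
operators. The oscillation is analysed once, in Proposition~\ref{prop:key}, by
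Cauchy--Schwarz and Plancherel, with no exceptional sets and no passage from local
to global bounds. Second, we measure the normalised dyadic pieces of a linear FIO
in $\ell^p(L^p)$ rather than by a square function. H\"older's inequality then
applies to the sum over scales with the same exponents as to the integral in $x$,
and this replaces the Carleson measures. Third, all frequency regimes and all
exponents are covered by a single inequality, Proposition~\ref{prop:decay}, which
gives geometric decay in the ratio of the lowest frequency to the highest.

Several ingredients are borrowed. The angular decomposition is that of
C.~Fefferman \cite{Fef} and \cite{SSS}, and the separation of variables is due to
Coifman and Meyer \cite{CM}. The closest relative of Proposition~\ref{prop:key} is
\cite[Lemma~8.1]{RRS}, where orthogonality of the angular pieces yields a decaying
Carleson norm for use at some of the endpoints. Our observation is that a gain of
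this type suffices for the whole theorem. That FIOs of critical order improve the
summability over dyadic scales was shown by Pramanik, Rogers and Seeger
\cite{PRS}; for $1<p<2$, Lemma~\ref{lem:sum} is a variant of the dual of their
result. The use of a negative order to sum the lower frequencies geometrically
already appears in \cite{RRS14,RRS}.

Section~\ref{sec:prelim} fixes notation and lists the classical facts about
function spaces that we assume. Section~\ref{sec:linear} proves the weighted
estimate and draws two consequences. We decompose $T^\Phi_\sigma$ in
Section~\ref{sec:decomp} and sum the pieces in Section~\ref{sec:bounded}.

\section{Definitions and preliminaries}\label{sec:prelim}

We write $\norm{\cdot}_p$ for the $L^p$ norm, $p'$ for the conjugate exponent and
$\Sch$ for the Schwartz class. The \emph{spectrum} of a function is the support of
its Fourier transform. Constants implied by $\lesssim$ depend only on $n$, $N$,
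the exponents, the phases, the amplitude and fixed cut-off functions. Since
$n\geq2$, the number
\[
 \delta:=\frac{n-1}4
\]
is positive. Note that $s(1)=s(\infty)=2\delta$, that $s(p')=s(p)$, and that
$s(p)>0$ unless $p=2$.

Fix a radial $\psi_0\in C_c^\infty(\R^n)$ with $0\leq\psi_0\leq1$, equal to $1$
for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let
$\psi(\xi)=\psi_0(\xi)-\psi_0(2\xi)$ and $\psi_k(\xi)=\psi(2^{-k}\xi)$ for
$k\geq1$, so that $\sum_{k\geq0}\psi_k=1$. For $k\geq0$ set
\[
 \Delta_k=\psi_k(D),\qquad \wD_k=\Delta_{k-1}+\Delta_k+\Delta_{k+1}
 \qquad(\Delta_{-1}=0).
\]
Then $\wD_k\Delta_k=\Delta_k$, and $\wD_k\wD_l=0$ if $|k-l|\geq4$. The
convolution kernel $\kappa_k$ of $\wD_k$ satisfies, for all $\alpha$ and $M$,
\begin{equation}\label{eq:kappa}
 |\partial^\alpha\kappa_k(x)|\leq C_{\alpha,M}\,2^{k(n+|\alpha|)}\langle2^kx\rangle^{-M}.
\end{equation}

\begin{defn}
The \emph{Besov space} $B^0_{p,p}$ consists of the tempered distributions $f$ for
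which $(\norm{\Delta_kf}_p)_{k\geq0}$ belongs to $\ell^p$, with the norm of this
sequence. We put $Y^p=X^p$ for $1\leq p<2$ and $Y^p=B^0_{p,p}$ for
$2\leq p\leq\infty$.
\end{defn}

We use three classical facts.
\begin{enumerate}
\item[(F1)] \emph{Embeddings} \cite[Chapter 2]{Tri}. There are continuous
inclusions $B^0_{p,p}\subset X^p$ for $1\leq p\leq2$ and $X^p\subset B^0_{p,p}$
for $2\leq p\leq\infty$. In particular $X^p\subset Y^p$ for every $p$, and
$Y^2=L^2$.

\item[(F2)] \emph{Atoms} \cite{Gol}. Every $f\in h^1$ is an $L^1$-convergent
linear combination of atoms whose coefficients have $\ell^1$ norm
$\lesssim\norm f_{h^1}$. An atom is a function supported in a cube of side
$r\leq1$, bounded by $r^{-n}$, and of integral zero if $r<1$. (The atoms on larger
cubes allowed in \cite{Gol} can be cut into atoms on unit cubes.)

\item[(F3)] \emph{Linear interpolation} \cite{FS,FRS}. Let $\mu$ be a
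$\sigma$-finite measure. A linear operator that is bounded from $h^1$ to
$L^1(\mu)$ and from $L^2$ to $L^2(\mu)$ is bounded from $L^p$ to $L^p(\mu)$ for
$1<p<2$, with norm controlled by the two given norms. (This holds even with the
smaller space $H^1$ in place of $h^1$.)
\end{enumerate}

\section{Global estimates for dyadic pieces of linear FIOs}\label{sec:linear}

Throughout this section $\varphi$ is a phase and
\[
 W_k:=e^{i\varphi(D)}\Delta_k,\qquad k\geq0 .
\]

\begin{prop}\label{prop:key}
If $2^{-k}\leq r\leq1$ and $y\in\R^n$, then
\begin{equation}\label{eq:key}
 \norm{W_kf}_1\lesssim\Big(\frac{2^k}r\Big)^{\delta}\,r^{n/2}\,
 \Big\Vert\Big\langle\frac{\cdot-y}r\Big\rangle^nf\Big\Vert_2 .
\end{equation}
\end{prop}

Since $W_k$ commutes with translations, we may take $y=0$ in the proof.

\subsection{The low frequency piece}

Let $k=0$, so that $r=1$. We have
\[
 e^{i\varphi(\xi)}\psi_0(\xi)=\psi_0(\xi)+\sum_{l\leq0}(e^{i\varphi(\xi)}-1)\psi(2^{-l}\xi).
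\]
The $l$-th term is a dilate of $(e^{i2^l\varphi}-1)\psi$, which is supported in a
fixed annulus and is $O(2^l)$ together with each of its derivatives. Its inverse
Fourier transform therefore has $L^1$ norm $O(2^l)$. Hence $W_0$ has an integrable
kernel, and $\norm{W_0f}_1\lesssim\norm f_1\lesssim\norm{\langle\cdot\rangle^nf}_2$.

\subsection{The high frequency pieces}

Let $k\geq1$ and $\rho=2^{-k/2}/4$. Choose a maximal $\rho$-separated subset
$\Omega$ of the unit sphere; it has $O(2^{2\delta k})$ elements. Dividing the
functions $\psi_0(\rho^{-1}(\xi/|\xi|-\omega))$, $\omega\in\Omega$, by their sum,
we obtain a partition of unity $(\chi_\omega)$ on $\R^n\setminus\{0\}$. The
$\chi_\omega$ are homogeneous of degree zero and satisfy
$|\partial^\alpha\chi_\omega(\xi)|\lesssim2^{k|\alpha|/2}|\xi|^{-|\alpha|}$, and
the sets $\Gamma_\omega=\operatorname{supp}(\psi_k\chi_\omega)$ have bounded
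overlap. Put
\[
 R_\omega(\xi)=\varphi(\xi)-\nabla\varphi(\omega)\cdot\xi,\qquad
 b_\omega=e^{iR_\omega}\psi_k\chi_\omega .
\]
Then $W_kf(x)=\sum_\omega(b_\omega(D)f)(x+\nabla\varphi(\omega))$.

Fix $\omega$ and use orthonormal coordinates $\xi=(\xi_1,\xi')$ in which
$\omega=(1,0)$. We claim that
\begin{equation}\label{eq:b}
 |\partial^\alpha b_\omega|\lesssim2^{-k(\alpha_1+|\alpha'|/2)}
 \leq r^{\alpha_1+|\alpha'|/2},\qquad|\alpha|\leq n.
\end{equation}
To see this, write $\xi=(2^k\eta_1,2^{k/2}\eta')$ and $z=\eta'/\eta_1$. On
$\Gamma_\omega$ we have $1/4\leq\eta_1\leq2$ and $|\eta'|\leq1$, and by homogeneity
\[
 b_\omega(\xi)=\exp\big(i\eta_12^kR_\omega(1,2^{-k/2}z)\big)\,
 \psi(\eta_1,2^{-k/2}\eta')\,\chi_\omega(1,2^{-k/2}z).
\]
Now $\nabla R_\omega(\omega)=0$, and $R_\omega(\omega)=0$ by Euler's identity. By
Taylor's formula, $2^kR_\omega(1,2^{-k/2}z)$ and its $z$-derivatives are bounded
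for $|z|\leq4$, uniformly in $k$ and $\omega$. Thus all three factors have
uniformly bounded derivatives in $\eta$, which is \eqref{eq:b}.

The reciprocal of the weight $\langle(x_1/r,x'/r^{1/2})\rangle^n$ has $L^2$ norm
$Cr^{(n+1)/4}$. As in Bernstein's theorem, Cauchy--Schwarz and Plancherel give
\begin{align*}
 \norm{b_\omega(D)f}_1
 &\lesssim r^{(n+1)/4}\sum_{|\alpha|\leq n}r^{-\alpha_1-|\alpha'|/2}
   \norm{\partial^\alpha(b_\omega\widehat f\,)}_2\\
 &\lesssim r^{(n+1)/4}\sum_{d=0}^nr^{-d}\norm{\nabla^d\widehat f\,}_{L^2(\Gamma_\omega)} .
\end{align*}
The second line follows from Leibniz's rule, \eqref{eq:b} and $r\leq1$, and it no
longer depends on the choice of coordinates. We sum over $\omega$ by
Cauchy--Schwarz, using the bounded overlap of the $\Gamma_\omega$, and get
\[
 \norm{W_kf}_1\lesssim2^{\delta k}r^{(n+1)/4}\sum_{d=0}^nr^{-d}\norm{\nabla^d\widehat f\,}_2
 \lesssim2^{\delta k}r^{(n+1)/4}\norm{\langle\cdot/r\rangle^nf}_2 .
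\]
Since $(n+1)/4=n/2-\delta$, this proves Proposition~\ref{prop:key}.\qed

\subsection{Summation over the scales}

The kernel of $W_k=W_k\wD_k$ is $W_k\kappa_k$. By \eqref{eq:kappa} and
\eqref{eq:key} with $r=2^{-k}$, its $L^1$ norm is $O(2^{2\delta k})$. As $W_k$ is
a contraction on $L^2$, the Riesz--Thorin theorem gives
\begin{equation}\label{eq:fixed}
 \norm{W_kf}_p\lesssim2^{ks(p)}\norm{\wD_kf}_p,\qquad1\leq p\leq\infty .
\end{equation}
For a distribution $f$ with $\wD_kf\in L^p$, we read $W_kf$ as $W_k(\wD_kf)$.

The $x$-dependence of the amplitude will produce multipliers in the class
\[
 \A:=\{c\in C^\infty(\R^n):\ \partial^\beta c\in L^\infty\text{ for all }\beta,\
 \norm c_\infty+\norm{\nabla c}_\infty\leq1\},
\]
so we build them into the next estimate. Observe that $1\in\A$.

\begin{lem}\label{lem:sum}
For $f\in Y^p$ and $k\geq0$ define
\[
 a_k:=\begin{cases}
 \sup_{c\in\A}2^{-ks(p)}\norm{W_k(cf)}_p&\text{if }1\leq p<2,\\[2pt]
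 \sup_{c\in\A}\norm{\wD_k(cf)}_p&\text{if }2\leq p\leq\infty.
 \end{cases}
\]
Then $\norm{(a_k)}_{\ell^p}\lesssim\norm f_{Y^p}$.
\end{lem}

\begin{proof}
Let $p\geq2$ and $c\in\A$. The commutator $[\wD_k,c]$ has kernel
$\kappa_k(x-z)(c(z)-c(x))$, so its norm on $L^p$ is $O(2^{-k})$. When
$|k-l|\geq4$ we have the operator identities
\[
 \wD_k\,c\,\wD_l=[\wD_k,c]\,\wD_l=\wD_k\,[c,\wD_l].
\]
Hence $\wD_k\,c\,\wD_l$ has norm $O(2^{-|k-l|})$ for all $k$ and $l$. Writing
$f=\sum_l\wD_l\Delta_lf$, we find that
$a_k\lesssim\sum_l2^{-|k-l|}\norm{\Delta_lf}_p$, and Young's inequality finishes
this case.

For $p<2$ it suffices to prove, uniformly over all sequences $(c_k)$ in $\A$, that
\begin{equation}\label{eq:linearised}
 \sum_{k\geq0}2^{-kps(p)}\norm{W_k(c_kf)}_p^p\lesssim\norm f_{X^p}^p .
\end{equation}
Let $\mu$ be the measure on $\R^n\times\N_0$ that equals $2^{-4\delta k}\dd x$ on
$\R^n\times\{k\}$, and let $Sf(x,k)=2^{2\delta k}W_k(c_kf)(x)$. For
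$1\leq p\leq2$ the left side of \eqref{eq:linearised} is
$\norm{Sf}_{L^p(\mu)}^p$. The first part of the proof gives \eqref{eq:linearised}
for $p=2$, so by (F3) only $p=1$ remains. Each map $f\mapsto W_k(c_kf)$ is
continuous on $L^1$, so by (F2) we may assume that $f$ is an atom, on a cube with
centre $y$ and side $r\leq1$.

If $2^kr\geq1$, then \eqref{eq:key} gives
$2^{-2\delta k}\norm{W_k(c_kf)}_1\lesssim(2^kr)^{-\delta}$. If $2^kr<1$, then
$r<1$ and $\int f=0$, so
\[
 \wD_k(c_kf)(x)=\int\big(\kappa_k(x-z)c_k(z)-\kappa_k(x-y)c_k(y)\big)f(z)\dd z .
\]
By \eqref{eq:kappa} this has $L^1$ norm $O(2^kr)$, and \eqref{eq:fixed} gives
$2^{-2\delta k}\norm{W_k(c_kf)}_1\lesssim2^kr$. Finally,
$\sum_k\min\{2^kr,(2^kr)^{-\delta}\}\lesssim1$.
\end{proof}

\subsection{Multiplication by a function of lower frequency}

H\"older's inequality and \eqref{eq:fixed} would give the next estimate with the
factor $2^{ks(p)}$. Proposition~\ref{prop:key} improves this when $l<k$.

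\begin{lem}\label{lem:product}
Let $2\leq p\leq\infty$, $1/v=1/2+1/p$ and $0\leq l\leq k$. If $g\in L^2$ has
spectrum in $\{|\xi|\leq2^{l+1}\}$, then
\[
 \norm{g\,W_kf}_v\lesssim2^{(k+l)s(p)/2}\norm g_2\norm f_p .
\]
\end{lem}

\begin{proof}
For $p=2$ this is Cauchy--Schwarz. By the Riesz--Thorin theorem, applied with $g$
fixed, it remains to treat $p=\infty$. Tile $\R^n$ by cubes $Q$ of side
$r=2^{-l}$. The transpose of $W_k$ is an operator of the same form, with phase
$\varphi(-\xi)$. Applying \eqref{eq:key} to it, for functions supported in $Q$, we
obtain by duality
\[
 \norm{W_kf}_{L^2(Q)}\lesssim2^{(k+l)\delta}|Q|^{1/2}\norm f_\infty .
\]
Consequently
$\norm{g\,W_kf}_2^2\lesssim2^{2(k+l)\delta}\norm f_\infty^2\sum_Q|Q|\sup_Q|g|^2$.
Sobolev's inequality on each cube and Plancherel's theorem give the
Plancherel--P\'olya bound
\[
 \sum_Q|Q|\sup_Q|g|^2\lesssim\sum_{|\alpha|\leq n}r^{2|\alpha|}\norm{\partial^\alpha g}_2^2
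 \lesssim\norm g_2^2 .
\]
As $\delta=s(\infty)/2$, the lemma follows.
\end{proof}

\section{Frequency decomposition of the multilinear operator}\label{sec:decomp}

Choose $\zeta_0\in C_c^\infty(\R^{nN})$ equal to $1$ for $|\Xi|\leq2\sqrt N$, and
$\zeta_1\in C_c^\infty(\R^{nN}\setminus\{0\})$ equal to $1$ for
$1/2\leq|\Xi|\leq2\sqrt N$. Let $\zeta_k=\zeta_1$ for $k\geq2$. The functions
$2^{-km}\sigma(x,2^k\Xi)\zeta_k(\Xi)$ vanish for $\Xi$ outside a fixed compact
set, and each of their derivatives is bounded uniformly in $k$. Their Fourier
transforms in $\Xi$, evaluated at $U=(u_1,\dots,u_N)\in\R^{nN}$, are therefore
$O(\langle U\rangle^{-nN-1})$, and so is each $x$-derivative of these transforms.
Fourier inversion gives
\begin{equation}\label{eq:separate}
 \sigma(x,\Xi)\,\zeta_k(2^{-k}\Xi)=2^{km}\int c_{k,U}(x)\,e^{i2^{-k}U\cdot\Xi}\dd\nu(U),
 \qquad c_{k,U}\in\A,
\end{equation}
where $\mathrm d\nu=C\langle U\rangle^{-nN-1}\dd U$ is a finite measure
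independent of $k$, and $U\mapsto c_{k,U}$ is continuous into $L^\infty$.

For $1\leq j\leq N$ let $W^j_k$ be the operator $W_k$ with phase $\varphi_j$, and
let $W_k^0$ be the one with phase $\varphi_0(-\xi)$. Given
$\kk=(k_0,\dots,k_N)\in\N_0^{N+1}$, we write from now on
\[
 k:=\max\{k_1,\dots,k_N\},
\]
and for $f_0,\dots,f_N\in\Sch$ we define
\begin{equation}\label{eq:F}
\begin{gathered}
 F_0:=W^0_{k_0}(c_{k,U}f_0),\qquad
 F_j:=(W^j_{k_j}f_j)(\cdot+2^{-k}u_j)\quad(1\leq j\leq N),\\
 I_\kk(U):=2^{km}\int_{\R^n}F_0F_1\cdots F_N\dd x .
\end{gathered}
\end{equation}
On the support of $\psi_{k_1}(\xi_1)\cdots\psi_{k_N}(\xi_N)$ we have
$\zeta_k(2^{-k}\Xi)=1$. Hence \eqref{eq:separate} shows that
\[
 T^\Phi_\sigma(\Delta_{k_1}f_1,\dots,\Delta_{k_N}f_N)
 =2^{km}\int c_{k,U}\;e^{i\varphi_0(D)}(F_1\cdots F_N)\dd\nu(U).
\]
The sum of these functions over $k_1,\dots,k_N$ converges uniformly to
$T^\Phi_\sigma(f_1,\dots,f_N)$, by dominated convergence in \eqref{eq:T}. We
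integrate against $f_0$ and use that the transpose of $e^{i\varphi_0(D)}$ on $L^2$
is $\sum_{k_0}W^0_{k_0}$. This yields
\begin{equation}\label{eq:series}
 \int T^\Phi_\sigma(f_1,\dots,f_N)\,f_0\dd x=\sum_{\kk}\int I_\kk(U)\dd\nu(U).
\end{equation}
For fixed $k_1,\dots,k_N$ the sum in $k_0$ is finite. Indeed, $F_1\cdots F_N$ has
spectrum in $\{|\xi|\leq N2^{k+1}\}$ and $F_0$ has spectrum in
$\operatorname{supp}\psi_{k_0}$, so that
\begin{equation}\label{eq:support}
 I_\kk(U)=0\quad\text{if }k_0>k+2+\log_2N .
\end{equation}

\section{Boundedness of $T^\Phi_\sigma$}\label{sec:bounded}

Put $q_0=p_0'$, $q_j=p_j$ for $1\leq j\leq N$, and $s_j=s(q_j)$. The classes
$S^m(n,N)$ increase with $m$, so we may take $m$ to be the critical order. Thus
\[
 \sum_{j=0}^N\frac1{q_j}=1,\qquad m=-\sum_{j=0}^Ns_j .
\]
Fix an index $J$ for which $q_J$ is largest. Then $q_J\geq N+1>2$, and we may define
\[
 \varepsilon:=\tfrac12\min\{s_j:q_j\neq2\}>0 .
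\]

We keep $f_0\in\Sch$, but now allow arbitrary $f_j\in Y^{q_j}$ for
$1\leq j\leq N$. For $0\leq j\leq N$, let $a^j$ be the sequence that
Lemma~\ref{lem:sum} associates with $f_j$, the exponent $q_j$ and the operators
$W^j_k$. By its definition and \eqref{eq:fixed}, the functions in \eqref{eq:F} satisfy
\begin{equation}\label{eq:Fj}
 \norm{F_j}_{q_j}\lesssim2^{k_js_j}a^j_{k_j},\qquad0\leq j\leq N,
\end{equation}
uniformly in $U$. So $I_\kk(U)$ is still defined, and \eqref{eq:support} still
holds. Also, $I_\kk$ is continuous in $U$, because translation is norm continuous
on $L^q$ functions with compact spectrum, even for $q=\infty$.

\subsection{The estimate for a single term}

\begin{prop}\label{prop:decay}
Let $k_+$ and $k_-$ be the largest and the smallest of $k_0,\dots,k_N$. Then,
uniformly in $\kk$ and $U$,
\[
 |I_\kk(U)|\lesssim2^{-\varepsilon(k_+-k_-)}\prod_{j=0}^Na^j_{k_j}.
\]
\end{prop}

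\begin{proof}
By \eqref{eq:support} we may assume that $k_+\leq k+2+\log_2N$, and then
$2^{km}\lesssim\prod_j2^{-k_+s_j}$. Choose $L$ with $k_L=k_-$.

If $q_L\neq2$, then $s_L\geq\varepsilon$, and H\"older's inequality and
\eqref{eq:Fj} give
\[
 |I_\kk(U)|\lesssim\prod_{j=0}^N2^{-(k_+-k_j)s_j}a^j_{k_j}
 \leq2^{-(k_+-k_-)s_L}\prod_{j=0}^Na^j_{k_j}.
\]

If $q_L=2$, then $L\neq J$ and $s_L=0$. The function $F_L$ has spectrum in
$\{|\xi|\leq2^{k_-+1}\}$ and satisfies $\norm{F_L}_2\lesssim a^L_{k_L}$. Moreover
$F_J=W^J_{k_J}G$, where $G$ is a translate of $\wD_{k_J}(cf_J)$ for some $c\in\A$,
so that $\norm G_{q_J}\leq a^J_{k_J}$. Since $k_-\leq k_J\leq k_+$,
Lemma~\ref{lem:product} gives
\[
 \norm{F_LF_J}_v\lesssim2^{(k_++k_-)s_J/2}a^L_{k_L}a^J_{k_J},
 \qquad\frac1v=\frac1{q_L}+\frac1{q_J}.
\]
We apply H\"older's inequality with $F_LF_J$ as one factor, use \eqref{eq:Fj} for
the others, and obtain
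\[
 |I_\kk(U)|\lesssim2^{-(k_+-k_-)s_J/2}\prod_{j=0}^Na^j_{k_j}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Extend each sequence $a^j$ by zero to negative indices, and write $k_j=k_0+d_j$
with $d\in\Z^N$. Then $k_+-k_-\geq\max_j|d_j|$. Proposition~\ref{prop:decay},
H\"older's inequality in $k_0$ and Lemma~\ref{lem:sum} give
\begin{equation}\label{eq:final}
\begin{split}
 \sum_\kk\int|I_\kk(U)|\dd\nu(U)
 &\lesssim\sum_{d\in\Z^N}2^{-\varepsilon\max_j|d_j|}
   \sum_{k_0\geq0}a^0_{k_0}\prod_{j=1}^Na^j_{k_0+d_j}\\
 &\lesssim\prod_{j=0}^N\norm{a^j}_{\ell^{q_j}}
  \lesssim P\,\norm{f_0}_{Y^{q_0}},
\end{split}
\end{equation}
where $P:=\prod_{j=1}^N\norm{f_j}_{Y^{p_j}}$. The right side of \eqref{eq:series},
viewed as a functional of $f_0\in\Sch$, is therefore a tempered distribution $T$.
It is multilinear in $(f_1,\dots,f_N)\in Y^{p_1}\times\dots\times Y^{p_N}$, and it
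equals $T^\Phi_\sigma(f_1,\dots,f_N)$ for Schwartz functions. We take it as the
extension, so no density of $\Sch$ in the domain is needed.

If $p_0\geq2$, then $Y^{q_0}=X^{q_0}$, whose dual is $X^{p_0}$. So
\eqref{eq:final} gives $\norm T_{X^{p_0}}\lesssim P$.

If $p_0<2$, we test $T$ on finite sums $f_0=\sum_l\Delta_lg_l$ with $g_l\in\Sch$.
Since $\Delta_{l'}\Delta_l=0$ for $|l-l'|\geq2$, the $B^0_{q_0,q_0}$ norm of $f_0$
is at most a constant times the $\ell^{q_0}$ norm of $(\norm{g_l}_{q_0})_l$. Thus
\[
 \Big|\sum_l\int(\Delta_lT)\,g_l\dd x\Big|
 \lesssim P\,\big\Vert(\norm{g_l}_{q_0})_l\big\Vert_{\ell^{q_0}} .
\]
The $\Delta_lT$ are smooth functions, so the converse of H\"older's inequality
applies, also when $p_0=1$. Together with (F1) it gives
$\norm T_{X^{p_0}}\lesssim\norm T_{B^0_{p_0,p_0}}\lesssim P$.

Finally, $P\lesssim\prod_{j=1}^N\norm{f_j}_{X^{p_j}}$ by (F1). This proves both
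assertions of the theorem.\qed

\end{document}
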